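\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\al{\alpha}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{On the weak form of Peano's theorem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of H\'ajek and Johanis that a Banach space with an
infinite-dimensional separable quotient carries a continuous vector field without integral curves.
The proof uses no Schauder bases. By an additional argument we then obtain the same conclusion in
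every infinite-dimensional Banach space.
\end{abstract}
\maketitle

The background of this note is the basic existence theorem for ordinary differential equations.
\begin{theorem}[Peano]\label{t:peano}
If $X$ is a finite-dimensional Banach space and $f\colon\R\times X\to X$ is continuous, then every
point $(t_0,x_0)\in\R\times X$ lies on the graph of a solution of
\begin{equation}\label{e:ode}
x'=f(t,x).
\end{equation}
\end{theorem}

Here and below the spaces are real, and a solution is a differentiable mapping which satisfies the
equation on a non-empty open interval.
The restriction on the dimension is essential. This was discovered by Dieudonn\'e \cite{D}, who
worked in $c_0$. Cellina \cite{C} gave counterexamples in all non-reflexive spaces, and Godunov
\cite{G2} in all infinite-dimensional Banach spaces.
To disprove Theorem~\ref{t:peano} one has to obstruct only a single initial condition, so these
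results do not decide what happens to the following consequence of it.
\begin{theorem}[weak form of Peano's theorem]\label{t:weak}
If $X$ is a finite-dimensional Banach space and $f\colon\R\times X\to X$ is continuous, then
\eqref{e:ode} has at least one solution.
\end{theorem}

This statement fails too in the Hilbert space (Godunov \cite{G1}) and in every space having a
complemented subspace with an unconditional basis (Shkarin \cite{S}).
H\'ajek and Johanis \cite[Theorem~8]{HJ} proved that it fails, even for autonomous equations,
whenever $X$ has an infinite-dimensional separable quotient.
Related results and problems can be found in \cite{HV} and \cite{BRM}.

\smallskip
Our main purpose is to give a short proof of the result of H\'ajek and Johanis, which is
Theorem~\ref{t:HJ} below.
We keep their plan, which is to take a field that no solution can cross at time zero and to insert it
successively at all rational times. Two changes remove the technical part.
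First, we measure distances to an increasing sequence of subspaces instead of tails of basis
expansions. This eliminates the Johnson--Rosenthal theorem on quotients with a basis, the
Bartle--Graves selector, the renorming, and the estimates for multipliers of a conditional basis.
Second, each insertion is made to vanish quadratically at all the times treated before it.
One application of the mean value inequality then replaces the selection of exceptional intervals,
the estimates of their measure, and the induction along the solution.

\smallskip
According to the recent preprint \cite{O} (see also \cite{A}), under the continuum hypothesis there
is an infinite-dimensional Banach space with no infinite-dimensional separable quotient.
After the proof of Theorem~\ref{t:HJ} is complete we therefore add an argument which removes the
assumption on quotients. The outcome, Theorem~\ref{t:all}, is to our knowledge new.

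\bigskip
For a closed subspace $E$ of a Banach space $X$ we write $\abs x_E=\dist(x,E)$; this is the norm of
$x+E$ in $X/E$.
By an \emph{exhaustion} of $X$ we mean a sequence $E_1\subset E_2\subset\dotsb$ of proper closed
subspaces with dense union. Then $\abs x_{E_m}$ decreases to $0$ for each $x\in X$.
If $X/Z$ is separable and infinite-dimensional, then $X$ has an exhaustion with $E_1=Z$: take vectors
$x_k$ whose cosets are dense in $X/Z$ and put $E_m=Z+\spn\{x_k;\;k<m\}$.

Two lemmata are needed. The first provides a substitute for the truncation of basis expansions used in
\cite{S} and \cite{HJ}. Its proof is the usual partition of unity argument from the theory of
continuous selections \cite{M}. For Theorem~\ref{t:HJ} it will be applied only to an exhaustion.

\begin{lemma}\label{l:Phi}
Let $\mathcal E$ be a family of closed subspaces of a Banach space $X$ which is well-ordered by
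inclusion and has dense union. Then there is a continuous mapping $\Phi\colon X\to X$ such that
$\norm{\Phi(x)}\le3$ for all $x\in X$ and
\begin{equation}\label{e:Phi}
\Phi(x)-x\in E\quad\text{whenever $E\in\mathcal E$ and $\abs x_E\le1$.}
\end{equation}
\end{lemma}
\begin{proof}
For $z\in X$ let $E(z)$ be the smallest $E\in\mathcal E$ with $\abs z_E<2$, and pick $y_z\in E(z)$
with $\norm{z-y_z}<2$.
Since metric spaces are paracompact, there is a locally finite continuous partition of unity
$\{\psi_z\}_{z\in X}$ such that $\psi_z(x)>0$ implies $\norm{x-z}<1$. Put
\[\Phi(x)=x-\sum_{z\in X}\psi_z(x)y_z.\]
If $\psi_z(x)>0$, then $\norm{x-y_z}<3$, which gives the bound.
If in addition $E\in\mathcal E$ and $\abs x_E\le1$, then $\abs z_E<2$, so $y_z\in E(z)\subset E$.
This gives \eqref{e:Phi}.
\end{proof}

The second lemma provides a field which cannot be crossed at time zero, even if an error $t^2$ is
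allowed. Apart from the choice of $\Phi$ it is essentially the field of \cite{HJ}, see also \cite{S};
the scaling $2t\Phi(x/t^2)$ appears already in \cite{C}.

\begin{lemma}\label{l:h}
Let $\{E_m\}$ be an exhaustion of a Banach space $X$. Then there is a continuous mapping
$h\colon\R\times X\to X$ for which there are no $m\in\N$, $\de>0$, and differentiable
$y\colon[-\de,\de]\to X$ satisfying
\begin{equation}\label{e:approx}
\abs{y'(t)-h(t,y(t))}_{E_m}\le t^2\quad\text{for all $t\in[-\de,\de]$.}
\end{equation}
\end{lemma}
\begin{proof}
By the Baire theorem there is $a\in X\setminus\bigcup_m E_m$. With $\Phi$ from Lemma~\ref{l:Phi} put
\[h(0,x)=0,\qquad h(t,x)=2t\,\Phi\Bigl(\frac{x-a\sgn t}{t^2}\Bigr)\quad\text{for $t\ne0$.}\]
As $\Phi$ is continuous and bounded, $h$ is continuous.

Suppose that \eqref{e:approx} holds and let $u(t)=(y(t)-a\sgn t)/t^2$ for $t\ne0$.
Decreasing $\de$ and then increasing $m$ we may assume that $\de\le\frac12$ and
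$\abs{u(\pm\de)}_{E_m}<\frac12$.
We have $u'(t)=(y'(t)-2tu(t))/t^2$ and $h(t,y(t))=2t\Phi(u(t))$, so \eqref{e:Phi} and
\eqref{e:approx} show that
\[\abs{u'(t)}_{E_m}\le1\quad\text{whenever}\quad\abs{u(t)}_{E_m}\le1.\]
It follows that $\abs{u(t)}_{E_m}<1$ on $(0,\de]$. Indeed, otherwise there is a largest
$s\in(0,\de)$ with $\abs{u(s)}_{E_m}\ge1$, and the mean value inequality in $X/E_m$ gives
$\abs{u(s)}_{E_m}\le\abs{u(\de)}_{E_m}+\de-s<1$. The same argument works on $[-\de,0)$.
Thus $\abs{y(t)-a\sgn t}_{E_m}<t^2$ for $0<\abs t\le\de$.
Letting $t\to0$ from both sides we get $y(0)\pm a\in E_m$. Hence $a\in E_m$, a contradiction.
\end{proof}

\begin{theorem}\label{t:exh}
Let $X$ be a Banach space with an exhaustion $\{E_m\}$. Then $x'=g(t,x)$ has no solutions for some
continuous $g\colon\R\times X\to X$.
\end{theorem}
\begin{proof}
Take $\Phi$ and $h$ from the two lemmata. Put $\Phi_r(x)=r\Phi(x/r)$ for $r>0$, and $\Phi_0=0$.
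Then $\norm{\Phi_r(x)}\le3r$, so $\Phi_r(x)$ is continuous in $(r,x)\in[0,\infty)\times X$.
By \eqref{e:Phi}, $\Phi_r(x)-x\in E_m$ whenever $\abs x_{E_m}\le r$.

List the rational numbers without repetition as $t_1,t_2,\dotsc$ and define $g_0=0$,
\begin{align*}
w_n(t)&=4^{-n}\min\{1,(t-t_1)^2,\dotsc,(t-t_{n-1})^2\},\\
g_n(t,x)&=g_{n-1}(t,x)+\Phi_{w_n(t)}\bigl(h(t-t_n,x)-g_{n-1}(t,x)\bigr).
\end{align*}
Since $\norm{g_n(t,x)-g_{n-1}(t,x)}\le3w_n(t)$, the mappings $g_n$ converge uniformly to a continuous
mapping $g$, and for every $N\in\N$
\begin{equation}\label{e:tail}
\norm{g(t,x)-g_N(t,x)}\le\sum_{n>N}3\cdot4^{-n}(t-t_N)^2\le(t-t_N)^2.
\end{equation}

Let $y$ be a solution of $x'=g(t,x)$. Choose $t_N$ in its domain, and then $\de>0$ so that
$J=[t_N-\de,t_N+\de]$ lies in the domain and misses $t_1,\dotsc,t_{N-1}$.
Then $\min_J w_N>0$. The mapping $v(t)=h(t-t_N,y(t))-g_{N-1}(t,y(t))$ is continuous, so by Dini's
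theorem $\abs{v(t)}_{E_m}\to0$ uniformly on $J$. Fix $m$ with $\abs{v(t)}_{E_m}\le w_N(t)$ on $J$.
For $t\in J$ we then have
\begin{equation}\label{e:cong}
g_N(t,y(t))-h(t-t_N,y(t))=\Phi_{w_N(t)}(v(t))-v(t)\in E_m,
\end{equation}
and therefore, by \eqref{e:tail},
\begin{equation}\label{e:final}
\abs{y'(t)-h(t-t_N,y(t))}_{E_m}=\abs{g(t,y(t))-g_N(t,y(t))}_{E_m}\le(t-t_N)^2.
\end{equation}
So the mapping $t\mapsto y(t_N+t)$ contradicts Lemma~\ref{l:h}.
\end{proof}

It remains to let one coordinate play the role of time, as is done in \cite{S} and \cite{HJ}.

\begin{theorem}[H\'ajek and Johanis]\label{t:HJ}
Every Banach space $X$ with an infinite-dimensional separable quotient admits a continuous mapping
$f\colon X\to X$ for which $x'=f(x)$ has no solutions.
\end{theorem}
\begin{proof}
Let $X/Z$ be separable and infinite-dimensional, and let $Y\supset Z$ be a closed hyperplane of $X$.
Then $Y/Z$ is separable and infinite-dimensional as well, so Theorem~\ref{t:exh} gives a continuous
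$g\colon\R\times Y\to Y$ for which $y'=g(t,y)$ has no solutions.
Identify $X$ with $\R\times Y$ and put $f(s,y)=(1,g(s,y))$.
If $(s(t),y(t))$ were a solution of $x'=f(x)$, then $s(t)=t+c$ for some $c\in\R$, and
$t\mapsto y(t-c)$ would solve $y'=g(t,y)$.
\end{proof}

\bigskip
This finishes the proof announced in the abstract. The rest of the note deals with arbitrary
infinite-dimensional spaces. We will cut the space into a transfinite chain with separable steps and
use in each step the following variant of Theorem~\ref{t:exh}.

\begin{lemma}\label{l:pert}
Let $\{E_m\}$ be an exhaustion of a Banach space $X$, and let $F\colon X\to X$ and
$\ve\colon X\to[0,\infty)$ be continuous. Then there is a continuous $p\colon\R\times X\to X$ with
$\norm{p(t,x)}\le\ve(x)$ such that no differentiable mapping $y$ from a non-empty open interval into
$X$ satisfies
\[\ve(y(t))>0\quad\text{and}\quad y'(t)-F(y(t))-p(t,y(t))\in E_1\quad\text{for all $t$.}\]
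\end{lemma}
\begin{proof}
In the proof of Theorem~\ref{t:exh} start from $g_0(t,x)=F(x)$, replace the weight $w_n(t)$ by
$w_n(t)\min\{1,\ve(x)\}$, and put $p=g-g_0$. Then
$\norm{p(t,x)}\le\sum_{n\ge1}3\cdot4^{-n}\ve(x)=\ve(x)$.
The weights have not increased, so \eqref{e:tail} holds.
If $y$ is as in the statement, then $w_N(t)\min\{1,\ve(y(t))\}$ has a positive minimum on $J$, so
\eqref{e:cong} holds with the new weight for some $m$.
Since $y'(t)-g(t,y(t))\in E_1\subset E_m$, we arrive at \eqref{e:final} and at the same contradiction.
\end{proof}

The limit steps of the chain will be handled by a field $F$ which draws every solution that comes
close to a member of the chain into that member in a short time.

\begin{theorem}\label{t:all}
Every infinite-dimensional Banach space $X$ admits a continuous mapping $f\colon X\to X$ for which
$x'=f(x)$ has no solutions.
\end{theorem}
\begin{proof}
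As in Theorem~\ref{t:HJ}, it suffices to find a non-autonomous equation without solutions on a closed
hyperplane $Y$ of $X$.
There is an increasing transfinite sequence $\{Z_\al\}_{\al\le\kappa}$ of closed subspaces such that
$Z_0=\{0\}$, $Z_\kappa=Y$, each $Z_{\al+1}/Z_\al$ is separable and infinite-dimensional, and
$Z_\beta=\overline{\bigcup_{\al<\beta}Z_\al}$ for limit $\beta$.
Indeed, as long as $Z_\al$ has infinite codimension, let $Z_{\al+1}$ be the preimage of a separable
infinite-dimensional closed subspace of $Y/Z_\al$. When the process stops at $\kappa$, add a fixed
finite-dimensional complement of $Z_\kappa$ to all $Z_\al$ with $\al\ge1$.
We write $\abs x_\al$ for $\abs x_{Z_\al}$.

Let $\Phi\colon Y\to Y$ be given by Lemma~\ref{l:Phi} for this chain and put
\[F(x)=-\int_0^\infty r^{-1/5}\,\Phi(x/r)\,\mathrm dr.\]
By \eqref{e:Phi} with $E=Z_0$ we have $\norm{\Phi(x/r)}\le3\min\{1,\norm x/r\}$, so $F$ is well
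defined, and it is continuous by dominated convergence.
Also by \eqref{e:Phi}, $\Phi$ maps each $Z_\al$ into itself, and hence so does $F$.
If $\rho=\abs x_\al>0$, then $\Phi(x/r)-x/r\in Z_\al$ for $r\ge\rho$.
Since $\int_\rho^\infty r^{-6/5}\,\mathrm dr=5\rho^{-1/5}$, we get
\begin{equation}\label{e:F}
\bigl|F(x)+5\rho^{-1/5}x\bigr|_\al\le3\int_0^\rho r^{-1/5}\,\mathrm dr=\tfrac{15}4\rho^{4/5}.
\end{equation}

Put $\ve_0=1$ and $\ve_\al(x)=\abs x_\al-\abs x_{\al+1}\ge0$ for $1\le\al<\kappa$.
As $\abs x_\gamma=\inf_{\al<\gamma}\abs x_\al$ for limit $\gamma$, induction on $\gamma$ gives
$\sum_{\beta\le\al<\gamma}\ve_\al(x)=\abs x_\beta-\abs x_\gamma$ for $1\le\beta\le\gamma\le\kappa$.
In particular,
\begin{equation}\label{e:tele}
\sum_{\beta\le\al<\kappa}\ve_\al(x)=\abs x_\beta\quad\text{for $1\le\beta\le\kappa$.}
\end{equation}
For each $\al<\kappa$ apply Lemma~\ref{l:pert} to the space $Z_{\al+1}$, an exhaustion of it with
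$E_1=Z_\al$, and the restrictions of $F$ and $\ve_\al$. Call the resulting mapping $p_\al$.
By Dugundji's theorem \cite{Du}, a continuous mapping from a closed subset of a metric space into a
Banach space has a continuous extension to the whole metric space. So we may extend $p_\al$ to a
continuous mapping $\R\times Y\to Z_{\al+1}$.
We multiply the extension by $\min\{1,\ve_\al(x)/\norm{p_\al(t,x)}\}$ wherever it is non-zero.
This preserves its continuity and its values on $\R\times Z_{\al+1}$, and now
$\norm{p_\al(t,x)}\le\ve_\al(x)$ on all of $\R\times Y$.

By \eqref{e:tele} the sum $p=\sum_{\al<\kappa}p_\al$ converges absolutely. It is continuous.
Indeed, for a finite set $S\subset\kappa$ containing $0$ the remainder $\sum_{\al\notin S}p_\al$ is
bounded in norm by the continuous function $\abs x_1-\sum_{\al\in S\setminus\{0\}}\ve_\al(x)$.
By the choice of $S$ this function can be made arbitrarily small at a given point, and so on a
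neighbourhood of it. Moreover, $p_\al$ takes values in $Z_\beta$ for $\al<\beta$, so \eqref{e:tele}
yields
\begin{equation}\label{e:p}
\abs{p(t,x)}_\beta\le\abs x_\beta\quad\text{for $1\le\beta\le\kappa$.}
\end{equation}

Suppose that $y$ is a solution of $y'=F(y)+p(t,y)$. Let $\beta\ge1$ be the least ordinal such that $y$
maps some non-empty open interval $J$ into $Z_\beta$.

Assume first that $\beta=\al+1$. After shrinking $J$ we have $\ve_\al(y(t))>0$ on $J$.
This is trivial for $\al=0$. For $\al\ge1$ it follows from the minimality of $\beta$, because
$\ve_\al(y(t))=\abs{y(t)}_\al$ on $J$.
For $t\in J$ the vector $p_\gamma(t,y(t))$ lies in $Z_\al$ if $\gamma<\al$, and it is zero if
$\gamma>\al$, since then $\ve_\gamma(y(t))=0$.
Thus $y'(t)-F(y(t))-p_\al(t,y(t))\in Z_\al$ on $J$, contrary to the choice of $p_\al$.

Assume now that $\beta$ is a limit ordinal. Take $[s,s+2\tau]\subset J$ with $\tau>0$, choose
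$1\le\al<\beta$ with $\abs{y(s)}_\al<\min\{1,(\tau/20)^5\}$, and put $\rho(t)=\abs{y(t)}_\al$.
If $0<\rho(t)\le1$, then by \eqref{e:F} and \eqref{e:p} we have $y'(t)=-5\rho(t)^{-1/5}y(t)+v$, where
$\abs v_\al\le\frac{15}4\rho(t)^{4/5}+\rho(t)\le\frac{19}4\rho(t)^{4/5}$. Hence, as $\eta\to0+$,
\[\rho(t+\eta)\le\bigl(1-5\eta\rho(t)^{-1/5}\bigr)\rho(t)+\tfrac{19}4\eta\rho(t)^{4/5}+o(\eta)
=\rho(t)-\tfrac14\eta\rho(t)^{4/5}+o(\eta).\]
So the continuous function $\rho^{1/5}$ has upper right derivative at most $-\frac1{20}$ wherever
$0<\rho\le1$. It therefore decreases at least at the rate $\frac1{20}$ on every interval on which
$0<\rho\le1$. By the choice of $\al$, it reaches zero in $[s,s+\tau]$ and stays there.
Thus $y$ maps $(s+\tau,s+2\tau)$ into $Z_\al$, which contradicts the minimality of $\beta$.
\end{proof}

\end{document}
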